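# A polynomial length formula and the optimal bounded geometry theorem for Kleinian surface groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, Euler characteristic $\chi<0$ and complexity $\xi=3g-3+p\ge1$. Let $\rho:\pi_1(S)\to \mathrm{PSL}_2(\mathbb C)$ be a Kleinian surface group without accidental parabolics. Each end invariant $\nu^\pm$ is a hyperbolic metric or an ending lamination. A curve is *externally short* if it has length less than $\varepsilon_0=1/10$ in an end invariant that is a metric.

For a proper essential subsurface $W$, other than a pair of pants, $d_W(\nu^+,\nu^-)$ is the diameter of the projections of $\nu^\pm$ to the arc and curve graph of $W$. A metric is projected through a shortest simple closed geodesic that cuts $W$. The convention of [M1] uses pants decompositions of length at most $L_1$. By the estimates of §2, it changes the coefficients used below by $O(L_1)$.

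### Previous results

- Minsky's Bounded Geometry Theorem [M1] says that $\rho$ has bounded geometry if and only if the $d_W$ are bounded. If they are at most $K$, then closed geodesics that are not externally short have length at least some $\varepsilon(K,S)>0$.
- The Length Bound Theorem of Brock, Canary and Minsky [M2, BCM] estimates the length of a short curve $\gamma$ from its twisting coefficient and the sum of the large $d_W$ with $\gamma\subset\partial W$. Here and in [M1], the constants come from compactness arguments, and their dependence on $S$ is not determined.
- Polynomial dependence on $\chi$ is known for cusp areas (Futer–Schleimer [FS]) and for electric distance (Aougab–Patel–Taylor [APT]).
- Viaggi [Vi] made one direction of Minsky's theorem effective, for closed $S$ and non-annular $W$. With explicit $a,b,c$, if $d_W\ge a|\chi(W)|^{345}+b\log|\chi|$, then
$$\ell_\rho(\partial W)\le \frac{c|\chi(W)|^{248}}{d_W-b\log|\chi|}.$$

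I know of no earlier *lower* bound on lengths in terms of the $d_W$ with explicit dependence on $S$. That is the direction proved in [M1].

### New results

Let $\gamma$ be an essential, non-peripheral simple closed curve. The surface $S\setminus\gamma$ has two new ends $p_1,p_2$. Let $Y_s$ be the component containing $p_s$, so possibly $Y_1=Y_2$.

For a surface $F$ with an end $p$, let $\mathcal A(F,p)$ be the graph of essential simple arcs with at least one end at $p$, with edges for disjointness. Put $\mathcal A_s=\mathcal A(Y_s,p_s)$. If $\alpha,\beta$ cross $\gamma$, let $d_s(\alpha,\beta)$ be the diameter of the set of arcs of $\alpha\setminus\gamma$ and $\beta\setminus\gamma$ that lie in $\mathcal A_s$.

Let $\beta^\pm=\nu^\pm$ if $\nu^\pm$ is a lamination. Otherwise let $\beta^\pm$ be a shortest simple closed geodesic of $\nu^\pm$ crossing $\gamma$. Define
$$D=1+d_1(\beta^+,\beta^-)+d_2(\beta^+,\beta^-),\qquad t=d_\gamma(\beta^+,\beta^-),$$
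$$n=\frac{2|\chi|}{\min\{1,\ell_{\nu^+}(\gamma),\ell_{\nu^-}(\gamma)\}}.$$
Here $d_\gamma$ is the annular coefficient, and laminations are omitted from the minimum. Thus $n\le20|\chi|$ unless $\gamma$ is externally short.

Throughout, $C$ denotes **absolute** constants, independent of $S$, $\rho$ and $\gamma$, which may change from line to line. I have not computed their values.

**Theorem A.** For every $S$, $\rho$ and $\gamma$,
$$\frac1{Cn^6}\,\frac{D}{D^2+t^2}\ \le\ \min\{1,\ell_\rho(\gamma)\}\ \le\ Cn^6\,\frac{D}{D^2+t^2}.$$
Moreover, $\min\{1,\ell_\rho(\gamma)\}\le Cn^4/D$.

**Theorem B.** Put $\kappa=\max\{2,\xi-1\}$.

1. Suppose $d_W(\nu^+,\nu^-)\le K$ for all proper $W$, except possibly annuli with externally short cores. Then every primitive closed geodesic that is not externally short has length at least
$$\big(C(K+\xi)\big)^{-\kappa}.$$
2. Conversely, suppose $\gamma\subset\partial W$ is not externally short. Then $d_W(\nu^+,\nu^-)\le C|\chi|^6/\min\{1,\ell_\rho(\gamma)\}$. For non-annular $W$, the exponent $6$ can be replaced by $4$.
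3. The exponent $\kappa$ is optimal for every $S$. For all large $K$ there is a quasi-Fuchsian group with no externally short curves, with all $d_W\le K$, and with a closed geodesic of length at most $C_SK^{-\kappa}$.

So the best constant in Minsky's theorem is $\varepsilon(K,S)\asymp_S K^{-\max\{2,\xi-1\}}$. For fixed $S$, this power law could also be obtained by combining [BCM] with §§5–6. The explicit dependence on $S$ requires Theorem A. Viaggi's bound depends mainly on $\chi(W)$, so it remains better than B(2) when $W$ is very small compared with $S$.

**Method and credit.** We drill out $\gamma$ and estimate the shape of the resulting cusp. Drilling and filling were used for upper length bounds in [FSV, Vi]. The count of short arcs by horoball packing comes from [FS]. Section 3.4 is a form of Thurston's efficiency of pleated surfaces; compare [Vi]. The lower length bound comes from a Lipschitz map from the arc graph to the cusp plane (Lemma 3.3) and a maximum principle for a three-term recurrence (Lemma 3.5).

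## 2. Two lemmas on surfaces

**Lemma 2.1.** In $\mathcal A(F,p)$ we have $d(a,b)\le1+\log_2(1+i(a,b))$.

*Proof.* Put the arcs in minimal position, and suppose they cross. Follow $b$ from $p$ to its first intersection with $a$, then continue along either half of $a$. Both resulting arcs are essential and can be made disjoint from $a$. One of them meets $b$ at most $(i(a,b)-1)/2$ times. Now induct. ∎

Hempel's similar argument gives $d_W(\alpha,\beta)\le C\log(2+i(\alpha,\beta))$ for non-annular $W$. By the collar lemma, simple closed geodesics of length at most $L$ meet at most $CLe^{L/2}$ times. For such geodesics,
$$d_s(\alpha,\beta),\ d_W(\alpha,\beta)\le C(L+1)\qquad(W\text{ non-annular}).\tag{2.1}$$

**Lemma 2.2.** Let $X$ be a finite-area hyperbolic metric on $S$, and let $n\ge2|\chi|/\min\{1,\ell_X(\gamma)\}$. Let $\beta$ be a shortest simple closed geodesic crossing $\gamma$. Then $\ell_X(\beta)\le C\log n$, and there is a simple closed curve $\alpha$ with
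$$\ell_X(\alpha)\le2\,i(\alpha,\gamma)\log(Cn),\qquad d_s(\alpha,\beta)\le C\log n,\qquad d_\gamma(\alpha,\beta)\le Cn\log n .$$

*Proof.* The group $\pi_1(S)$ acts on the tree dual to the lifts of $\gamma$, with translation length $\|g\|=i(g,\gamma)$. Put $\delta=\min\{1,\ell_X(\gamma)\}$. Define $r$ by $\delta\sinh r=7|\chi|$, and put $R=2r+1\le2\log(Cn)$.

Take an open segment of length $\delta$, with midpoint $x$, on a lift $\tilde\gamma$. The perpendiculars of length $r$ on side $s$ of this segment sweep out area $7|\chi|>\operatorname{area}(X)$. So two points of this region are identified by some $g_s\notin\langle\gamma\rangle$, and $d(x,g_sx)\le R$.

The half-plane on side $s$ meets its image under $g_s$. Therefore $g_s$ fixes no vertex on the other side of the edge $\tilde\gamma$. Either some $\|g_s\|\ge1$, or $g_1,g_2$ have disjoint fixed sets and $\|g_1g_2\|\ge2$. In both cases there is a closed geodesic of length at most $2R$ satisfying $\ell_X(\cdot)\le R\|\cdot\|$.

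Let $\alpha$ be a shortest closed geodesic satisfying this inequality. It is primitive. If it crossed itself, it would split as $ab$, with $\ell_X(a)+\ell_X(b)<\ell_X(\alpha)$ and $\ell_X(ab^{-1})<\ell_X(\alpha)$. For actions on trees, $\|ab\|\le\max\{\|a\|+\|b\|,\|ab^{-1}\|\}$ [CuM]. So one of $a$, $b$, $ab^{-1}$ would contradict minimality.

Thus $\alpha$ is simple and $\ell_X(\beta)\le\ell_X(\alpha)\le2R$. Now (2.1) bounds $d_s(\alpha,\beta)$.

If $\alpha$ crosses $\gamma$ at angle $\theta$, then $\sinh(\ell_X(\alpha)/2)\sinh(\ell_X(\gamma)/2)\sin\theta\ge1$ [Be, §11.6]. The corresponding lift of $\alpha$ projects orthogonally to a segment of $\tilde\gamma$ of length
$$2\operatorname{arccosh}(1/\sin\theta)\le\ell_X(\alpha)+\ell_X(\gamma).$$
The same holds for $\beta$. Hence $d_\gamma(\alpha,\beta)\le C+4R/\ell_X(\gamma)\le Cn\log n$. ∎

## 3. The cusp of the drilled manifold

In this section $S$ is closed and $X^\pm$ are hyperbolic metrics on $S$. Let $\alpha^\pm$ be simple closed curves crossing $\gamma$, and let $n\ge|\chi|$ be any number with
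$$\ell_{X^\pm}(\alpha^\pm)\le2\,i(\alpha^\pm,\gamma)\log n.\tag{3.1}$$
We compute $D$ and $t$ from $\alpha^\pm$ in place of $\beta^\pm$.

By Thurston's hyperbolization theorem and Ahlfors–Bers theory, $(S\times\mathbb R)\setminus(\gamma\times\{0\})$ has a unique geometrically finite structure $M=\mathbb H^3/\Gamma$ with conformal boundary $X^\pm$ and a single cusp, of rank two.

Normalize the cusp group $P$ so that $\gamma$, framed by the level surface, is $z\mapsto z+1$. The meridian $m$ is then $z\mapsto z+\omega$ for some non-real $\omega$.

**Proposition 3.1.**

(a) $D+n^2\le Cn^4|\operatorname{Im}\omega|$.

(b) $\big|\,|\operatorname{Re}\omega|-t\,\big|+|\operatorname{Im}\omega|\le C(nD+n^2)$.

### 3.1 Notation

Fix a lift $\tilde\gamma$ in the universal cover of $S$. The preimage of $\gamma$ cuts this cover into regions, and two of them, $\tilde Y_1$ and $\tilde Y_2$, are adjacent to $\tilde\gamma$. Let $G_s$ be the stabilizer of $\tilde Y_s$. Let $B_s$ be the set of its boundary lines other than $\tilde\gamma$.

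The surfaces $S\times\{\pm1\}$ give faithful representations $\rho^\pm:\pi_1(S)\to\Gamma$. Passing above $\gamma$ and passing below it differ by a meridian. So, with a base point on side 1 and a suitable orientation of $m$,
$$\rho^-=\rho^+\ \text{ on }G_1,\qquad \rho^-=m\rho^+m^{-1}\ \text{ on }G_2.$$
Bers' inequality and (3.1) bound the translation lengths:
$$\ell(\rho^\pm(\alpha^\pm))\le2\ell_{X^\pm}(\alpha^\pm)\le4\,i(\alpha^\pm,\gamma)\log n.\tag{3.2}$$

By Shimizu's lemma, distinct $\Gamma$-translates of the horoball $H=\{\text{height}>1\}$ are disjoint. To a lift $\eta=g\tilde\gamma$ associate

- the horoball $H^\pm_\eta=\rho^\pm(g)H$;
- its centre $z^\pm(\eta)$;
- the vector $v^\pm_\eta=\rho^\pm(g)(1,0)\in\mathbb C^2$, defined up to sign.

For a fixed sign, distinct lifts give distinct horoballs, because their stabilizers do not commute. We have
$$z^-=z^+\ \text{ on }B_1,\qquad z^-=z^++\omega\ \text{ on }B_2.\tag{3.3}$$

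If an essential arc $a$ of $Y_s$ lifts to an arc from $\eta$ to $\zeta$, put
$$c(a)=|\det(v_\eta,v_\zeta)|=e^{d(H_\eta,H_\zeta)/2}\ge1 .$$
This number is the same for both signs. An omitted sign means $+$.

Choose a reference hyperbolic metric on $S$, and a linear coordinate on $\tilde\gamma$ in which $\gamma$ acts by adding $1$. For $\eta\in B_s$, let $x(\eta)$ be the coordinate of the point of $\tilde\gamma$ nearest to $\eta$. The function $x$ is monotone in the natural order of $B_s$. The function
$$u(\eta)=z^+(\eta)-x(\eta)$$
is $\langle\gamma\rangle$-invariant.

### 3.2 Pleated surfaces and short arcs

A *decorated structure* $F$ on $Y_s$ is a complete finite-area hyperbolic metric with a horocycle at each cusp. The ideal vertices of $\tilde F$ correspond to the boundary lines of $\tilde Y_s$.

An arc has lambda length $\lambda_F=e^{l/2}$, where $l$ is its signed length between the horocycles. The lambda lengths of the edges of an ideal triangulation are global coordinates on the space of decorated structures. Under flips they obey the Ptolemy relation [Pe].

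Call $F$ *dominating* if there is an equivariant 1-Lipschitz map $f:\tilde F\to\mathbb H^3$ with the following property. At each ideal vertex $\eta$, some ray into $\eta$ is mapped isometrically to a ray into $z(\eta)$, preserving signed distance to the horoball.

A horodisc is an increasing union of balls centred on such a ray, so $f$ maps it into $H_\eta$. Hence the horodiscs of a dominating $F$ are disjoint, and $\lambda_F(a)\ge c(a)$ for every arc $a$. Each horocycle has length $h$ satisfying
$$1\le h\le2\pi n.\tag{3.4}$$
The upper bound is the area bound. The lower bound follows by comparing the displacements of the peripheral element far out along the two rays.

For an ideal triangulation $\tau$, let $F_\tau$ be the structure with lambda lengths $c(e)$, $e\in\tau$. It is dominating: map each triangle isometrically to the ideal triangle spanned by the corresponding centres. This is the pleated surface along $\tau$.

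**Lemma 3.2.** Any two structures $F_\tau,F_{\tau'}$ are joined by a path of dominating structures.

*Proof.* The flip graph is connected [Ha]. So assume $\tau'$ is obtained by flipping $e$ to $e'$ in a quadrilateral with consecutive sides $a_1,\dots,a_4$. Put $Q=c(a_1)c(a_3)+c(a_2)c(a_4)$. The Plücker identity gives $c(e)c(e')\le Q$.

Let $\lambda(e)$ increase from $c(e)$ to $Q/c(e')$, keeping the other coordinates fixed. This path joins $F_\tau$ to $F_{\tau'}$. Along it, $\lambda(e)\ge c(e)$ and $\lambda(e')=Q/\lambda(e)\ge c(e')$.

Map all edges other than $e$, and all triangles outside the quadrilateral, as before. In the hyperboloid model, horoballs are null vectors $A_i$ with $-\langle A_i,A_j\rangle=2\lambda_{ij}^2$. A point on a side of the quadrilateral is a positive combination of two of these vectors. Its image is the same combination of the corresponding null vectors for $\mathbb H^3$.

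None of the six products $-\langle A_i,A_j\rangle$ increases, so the map is 1-Lipschitz on the boundary of the quadrilateral. By the Kirszbraun–Valentine theorem [Va], it has a 1-Lipschitz extension to the quadrilateral. Extend equivariantly. ∎

**Lemma 3.3.** Suppose the arcs from $\tilde\gamma$ to $\eta,\zeta\in B_s$ project to vertices $a,b$ of $\mathcal A_s$. Then $|u(\eta)-u(\zeta)|\le Cn(1+d(a,b))$.

*Proof.* It suffices to treat $d(a,b)\le1$. Extend $a,b$ to an ideal triangulation $\tau$. The edges issuing from $\tilde\gamma$ end at an ordered sequence $\eta_j\in B_s$, with $\eta_{j+q}=\gamma\eta_j$ for some $q$. This sequence contains $\eta$ and $\zeta$.

The triangles at $\tilde\gamma$ map to vertical triangles. So the horocycle of $F_\tau$ at $p_s$ has length $\sum_{j=1}^{q}|z(\eta_j)-z(\eta_{j-1})|$, which is at most $2\pi n$ by (3.4). Over one period, $x$ has total variation $1$. Hence the periodic sequence $u(\eta_j)$ has diameter at most $2\pi n+1$. ∎

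Let $b_\tau$ be a shortest arc from $p_s$ to $p_s$ in $F_\tau$.

**Lemma 3.4.** We have $|\operatorname{Im}\omega|\ge1/(Cn^2)$. For all $\tau,\tau'$, we have $d(b_\tau,b_{\tau'})\le Cn^4|\operatorname{Im}\omega|$.

*Proof.* Call $a\in\mathcal A_s$ *short* if $c(a)\le2\pi n$.

In a dominating $F$, the shortest arcs from $p_s$ to itself come from the self-tangencies of the maximal horocusp. They are therefore simple and pairwise disjoint. The maximal horocycle has length at most $2\pi n$, so (3.4) gives $c\le\lambda_F\le2\pi n$ for these arcs. The set of shortest arcs is upper semicontinuous in $F$. By Lemma 3.2, $b_\tau$ and $b_{\tau'}$ are joined in $\mathcal A_s$ by a path of short arcs.

In particular, some element of $\Gamma$ has a nonzero lower left entry of modulus at most $2\pi n$. By Shimizu's lemma, every nonzero translation in $P$ has length at least $1/(2\pi n)$. The covolume $|\operatorname{Im}\omega|$ is thus at least $1/(Cn^2)$.

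It remains to count short arcs. Each gives some $\eta\in B_s$ for which $H_\eta$ has Euclidean diameter at least $\delta=(2\pi n)^{-2}$.

Distinct arcs give distinct $P$-orbits of horoballs. To see this, let $\phi:\Gamma\to\pi_1(S)$ be induced by inclusion in $S\times\mathbb R$. Then $\phi\rho^+=\mathrm{id}$ and $\phi(P)=\langle\gamma\rangle$. If $qH_\eta=H_\zeta$ with $q\in P$, then the stabilizers of $\phi(q)\eta$ and $\zeta$ commute. Hence $\zeta=\phi(q)\eta$, and the two arcs coincide.

Disjoint horoballs of diameter at least $\delta$ have centres at least $\delta$ apart. So the discs of radius $\delta/2$ about our centres embed disjointly in the torus $\mathbb C/P$, which has area $|\operatorname{Im}\omega|$. There are therefore at most $Cn^4|\operatorname{Im}\omega|$ short arcs. ∎

### 3.3 A maximum principle, and the proof of (b)

Let $\tilde\alpha$ be a lift of a simple closed curve, crossing $\tilde\gamma$. It leaves $\tilde Y_s$ through some $\zeta_s\in B_s$. Put
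$$\Delta^\pm(\tilde\alpha)=z^\pm(\zeta_2)-z^\pm(\zeta_1),\qquad \operatorname{tw}(\tilde\alpha)=x(\zeta_2)-x(\zeta_1).$$
By (3.3),
$$\Delta^+=u(\zeta_2)-u(\zeta_1)+\operatorname{tw},\qquad\Delta^-=\Delta^++\omega.\tag{3.5}$$

The ideal interval cut off by $\zeta_s$ is disjoint from its $\gamma$-translates. So the corresponding endpoint of $\tilde\alpha$ projects to within $1$ of $x(\zeta_s)$. Counting intersections in the annular cover now gives
$$|\operatorname{tw}(\tilde\alpha)-\operatorname{tw}(\tilde\beta)|=d_\gamma(\alpha,\beta)+O(1).\tag{3.6}$$

**Lemma 3.5.** Every lift $\tilde\alpha^\pm$ of $\alpha^\pm$ that crosses $\tilde\gamma$ satisfies $|\Delta^\pm(\tilde\alpha^\pm)|\le Cn^2$.

*Proof.* Fix a sign and suppress it. Put $I=i(\alpha,\gamma)$. Let $\eta_j$, $j\in\mathbb Z$, be the successive lifts of $\gamma$ crossed by $\tilde\alpha$, and let $v_j=v_{\eta_j}$. Then $v_{j+I}=\pm Av_j$, where $A\in \mathrm{SL}_2(\mathbb C)$ represents $\alpha$. By (3.2), $A$ has translation length $l\le4I\log n$.

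Translate $\eta_j$ to $\tilde\gamma$, and let $\Delta_j$ be the value of $\Delta$ on the translated lift of $\alpha$. In these coordinates $v_j=\pm(1,0)$ and $v_{j\pm1}=k_\pm(z_\pm,1)$, where $|k_\pm|\ge1$ and $z_+-z_-=\pm\Delta_j$. Therefore
$$\pm\Delta_jv_j=\frac{v_{j+1}}{k_+}-\frac{v_{j-1}}{k_-}.$$
This linear relation also holds in the original coordinates.

Choose a nonzero linear functional $\psi$ with $|\psi\circ A|=e^{l/2}|\psi|$, and put $y_j=|\psi(v_j)|$. Then
$$|\Delta_j|\,y_j\le y_{j+1}+y_{j-1}.$$
The sequence $e^{-jl/(2I)}y_j$ is periodic. It is not identically zero, since consecutive $v_j$ are independent. At an index where it is largest,
$$|\Delta_j|\le2\cosh\frac{l}{2I}\le2n^2 .$$

The arcs of $\alpha\setminus\gamma$ are pairwise disjoint. By Lemma 3.3, (3.5) and (3.6), the values of $\Delta$ on any two lifts of $\alpha$ crossing $\tilde\gamma$ differ by at most $Cn$. ∎

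By (3.5),
$$\omega=\big[\Delta^-(\tilde\alpha^-)-\Delta^+(\tilde\alpha^+)\big]+\big[\Delta^+(\tilde\alpha^+)-\Delta^+(\tilde\alpha^-)\big].$$
The first bracket is $O(n^2)$, by Lemma 3.5. The second is $\operatorname{tw}(\tilde\alpha^+)-\operatorname{tw}(\tilde\alpha^-)+O(nD)$, by Lemma 3.3. With (3.6), this proves Proposition 3.1(b).

### 3.4 Efficiency, and the proof of (a)

Again fix a sign and suppress it, and keep the notation $\eta_j$, $I$, $l$ of Lemma 3.5. Let $\tau$ be an ideal triangulation of $S\setminus\gamma$ containing all the arcs of $\alpha\setminus\gamma$.

Let $\sigma_j$ be the shortest segment from $H_{\eta_j}$ to $H_{\eta_{j+1}}$. The region between $\eta_j$ and $\eta_{j+1}$ has a stabilizer $G^j$ and a map $f_j:\tilde F_j\to\mathbb H^3$ pleated along $\tau$. The segment $\sigma_j$ is the isometric image of a truncated edge.

If $j\ne k$, then $G^j\cap G^k$ fixes two distinct vertices of the dual tree. So it is peripheral in $G^j$, and it preserves a horoball.

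A complete simple geodesic that enters a horocusp with boundary length $1$ runs straight out the cusp. By (3.4), truncated edges therefore avoid the cuspidal $\varepsilon_0$-thin part.

**Lemma 3.6.** For $j\neq k$ and $r\ge1$, the points of $\sigma_j$ within distance $r$ of $\sigma_k$ form an interval of length at most $n^C+Cr$.

*Proof.* Call a point $\delta$-thin if a nontrivial deck transformation moves it less than $\delta$, and $\delta$-thick otherwise. We use two standard facts.

- An $\varepsilon_0$-thick point of $\tilde F_j$ is moved at most $C\log n$ by each of two non-commuting elements [Vi, §2.2].
- In $\mathbb H^3$, a $\delta$-thin point is at distance at least $\frac12\log(1/\delta)-C$ from the $\varepsilon_0$-thick part. See [FPS] for tubes; for cusps this is elementary.

Each component of the $\varepsilon_0$-thin part of $\mathbb H^3$ has abelian stabilizer. So there is $\delta=n^{-C}$ such that, whenever $f_j(y)$ is $\delta$-thin, $y$ is $\varepsilon_0$-thin.

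Suppose $y,y'$ lie on the two truncated edges and $d(f_j(y),f_k(y'))\le\delta/10$. We claim that $f_j(y)$ is $\delta/2$-thick. Otherwise $y$ and $y'$ are both $\varepsilon_0$-thin. Their short loops give nontrivial elements $g\in G^j$ and $g'\in G^k$ stabilizing the same thin component of $\mathbb H^3$, with $g$ non-peripheral. These elements commute, so they have a common nonzero power. This contradicts the fact that $G^j\cap G^k$ is peripheral.

It follows that $y$ and $y'$ are $\delta/4$-thick. The $\delta/4$-thick part of each quotient surface is covered by $Cn/\delta^2$ balls of diameter $\delta/100$.

Suppose $\sigma_j$ stays within $\delta/10$ of $\sigma_k$ for a length greater than $Cn^2/\delta^4$. Sample this part of $\sigma_j$ at spacing $10$. Then three pairs $(y_q,y'_q)$, $q=1,2,3$, project into the same pair of balls.

Choose $g_q\in G^j$ and $g'_q\in G^k$ taking $y_1,y_1'$ to within $\delta/100$ of $y_q,y'_q$ respectively. The element $g_q^{-1}g'_q$ moves $f_j(y_1)$ less than $\delta/2$. Hence $g_q=g'_q\in G^j\cap G^k$.

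So some Busemann function takes values within $\delta/50$ of each other at three points of a geodesic that are pairwise at least $10$ apart. But up to an additive constant, a Busemann function along a geodesic is $\pm\theta$ or $\log\cosh(\theta-\theta_0)$, where $\theta$ is arclength. This is a contradiction.

Finally, geodesic segments that are $r$-close for length $T$ are $\delta/10$-close for length at least $T-Cr-C\log(1/\delta)$. ∎

**Lemma 3.7.** For each $s$, some arc $a\in\mathcal A_s$ of $\alpha\setminus\gamma$ satisfies $d(a,b_\tau)\le C\log n$.

*Proof.* By Lemma 3.5, the end of $\sigma_{j-1}$ is within $Cn^2$ of the start of $\sigma_j$. Join these points by segments to form a broken geodesic.

There is $\Lambda=n^C$ such that any subpath of at most eight segments is at most $\Lambda$ longer than the distance between its ends. Indeed, Gromov's tree approximation [Gr, §6.1] maps the subpath to a tree with absolute additive error. By Lemma 3.6, the images of any two segments overlap in length at most $n^C$. In a tree, the length of a broken geodesic exceeds the distance between its ends by at most twice the sum of the pairwise overlaps.

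List in order those $\sigma_j$ whose arcs have an end at $p_s$. Of any two consecutive segments, at least one is listed. Let $w_k$ be their initial points, and let $T$ be the least of their lengths. Then $d(w_k,w_{k+1})\ge T-\Lambda$, and
$$d(w_{k-1},w_{k+1})\ge\max\{d(w_{k-1},w_k),\,d(w_k,w_{k+1})\}+T-2\Lambda .$$
The local-to-global lemma [Gr, §7.2] gives $d(w_0,w_k)\ge k(T-2\Lambda-C)$.

One period of $\alpha$ contains at least $I/2$ listed segments. Hence
$$\tfrac I2(T-2\Lambda-C)\le l\le4I\log n,$$
and so $T\le n^C$. Let $a$ be an arc realizing $T$.

Remove from $F_\tau$ the horocusps with boundary length $1$. What remains of $a$ has length at most $n^C$, and what remains of $b_\tau$ has length at most $2\log(2\pi n)$. All intersections of the two arcs lie in these parts.

Outside the removed horodiscs, distinct lifts of $b_\tau$ are at least $1/(Cn^2)$ apart. Otherwise one lift would follow the other into the horodiscs at both of its ends, and by simplicity they would have the same endpoints. Thus $i(a,b_\tau)\le n^C$, and Lemma 2.1 applies. ∎

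Apply Lemma 3.7 to both signs, and then Lemma 3.4. This gives $D\le Cn^4|\operatorname{Im}\omega|+C\log n$. Lemma 3.4 also gives $n^2\le Cn^4|\operatorname{Im}\omega|$. This proves Proposition 3.1(a).

## 4. Proof of Theorem A

### 4.1 Closed quasi-Fuchsian groups

Keep the setting of §3. Let $N=Q(X^+,X^-)$ be the quasi-Fuchsian manifold with conformal boundary $X^\pm$. We need Otal's unknotting theorem [Ot] with a polynomial constant. We include a proof by the standard sweepout argument, in the spirit of Souto's work on unknotting.

**Lemma 4.1.** A primitive closed geodesic $k\subset N$ of length at most $1/(C\chi^2)$ is isotopic to a simple curve on a level surface.

*Proof.* If $k$ meets the boundary of the convex core, then it lies in that boundary and we are done. Assume it does not.

The Margulis tube $T$ of $k$ has radius at least $\frac12\log(1/\ell(k))-C$. On a simplicial hyperbolic surface homeomorphic to $S$, every point lies on an essential loop of length at most $2\log|\chi|+C$, by the area bound. Choose the constant in the statement so that any loop of this length meeting the closed $1$-neighbourhood of $k$ lies in $T$.

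Each boundary component of the convex core is uniformly approximated by useful simplicial hyperbolic surfaces. (Approximate the bending lamination by simple closed curves and spin triangulations about them; see [CaM].) Any two useful surfaces are joined by a continuous family of simplicial hyperbolic surfaces [Ca, §5]. We obtain a family running from near the top boundary to near the bottom boundary. By degree, it meets $k$.

Stop at the first surface that meets the closed $1$-neighbourhood of $k$. It carries an essential loop in $T\setminus k$, and it is homotopic to the top conformal boundary in the complement of $k$.

So the exterior of $k$ contains an essential singular annulus from the top boundary to the boundary torus. The exterior is irreducible with incompressible boundary, so the annulus theorem gives an embedded such annulus. Its top boundary is a simple essential curve, which is primitive in $\pi_1(S)$. Its other boundary is therefore a longitude of $k$, and the annulus gives the isotopy. ∎

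The normalized length $L$ of the meridian of $M$ satisfies $L^2=|\omega|^2/|\operatorname{Im}\omega|$. We use two theorems about geometrically finite manifolds without rank-one cusps. The constants $L_0$ and $\ell_0$ are absolute.

- **Filling** (Hodgson–Kerckhoff and Bromberg; see [Ma, Theorem 1.2]). If $L\ge L_0$, the filled manifold has a geometrically finite structure with the same conformal boundary. Its core has length within a factor $2$ of $2\pi/L^2$.
- **Drilling** ([BB, Theorem 6.2]). Drill out a geodesic of length $\ell\le\ell_0$, keeping the conformal boundary. Then the complement of its $\varepsilon_0$-tube is $2$-bilipschitz diffeomorphic to the complement of the new $\varepsilon_0$-cusp.

These imply
$$\frac1C\min\{n^{-2},L^{-2}\}\ \le\ \min\{1,\ell_N(\gamma)\}\ \le\ CL^{-2}.\tag{c}$$

The upper bound is trivial if $L<L_0$. Otherwise it follows from the filling theorem, because the meridional filling of $M$ is $N$.

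For the lower bound, we may assume $\ell=\ell_N(\gamma)\le1/(Cn^2)$. By Lemma 4.1, drilling the geodesic of $\gamma$ out of $N$ gives $M$. On the boundary of a tube of radius $R$, the meridian has squared normalized length $2\pi\tanh(R)/\ell$. The drilling theorem therefore gives $L^2\ge1/(C\ell)$.

### 4.2 The general case

We claim that, in the setting of Theorem A, some non-real $\omega$ satisfies (a) and (b) of Proposition 3.1, and (c) with $\ell_\rho(\gamma)$ in place of $\ell_N(\gamma)$.

After enlarging $C$, these three inequalities survive the following changes:

- multiplying $n$ by an absolute constant;
- changing $D$ by an absolute factor and an additive $O(\log n)$;
- changing $t$ by an additive $O(n^2)$.

They also pass to algebraic limits along which $n,D,t$ are bounded. Indeed, $\omega$ then stays in a compact subset of $\mathbb C\setminus\mathbb R$, and translation length is continuous.

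*Punctures.* We first extend the result under hypothesis (3.1) to punctured quasi-Fuchsian groups. Choose a marking-preserving quasiconformal map $X^-\to X^+$ that is conformal near the punctures. Remove shrinking discs about the punctures of $X^-$, remove their images from $X^+$, and double. This gives pairs of metrics on a closed surface $\hat S$ with $\chi(\hat S)=2\chi$.

The hyperbolic metrics converge to $X^\pm$ on compact subsets of $S$. The Beltrami coefficients have a uniform bound less than $1$ and converge. So the quasi-Fuchsian representations of $\pi_1(\hat S)$, restricted to $\pi_1(S)$, converge to that of $Q(X^+,X^-)$. Hypothesis (3.1) eventually holds on $\hat S$ with $2n$ in place of $n$.

Passing to $\hat S$ changes $t$ by $O(1)$, and changes $D$ by at most an absolute factor. For the latter, compare the arc graphs in both directions. Cutting an arc at its first exit from $S$ is 1-Lipschitz. In the other direction, replace an arc from $p_s$ to a puncture by its *lasso*, which follows the arc, circles the puncture and returns. This map is $C$-Lipschitz by Lemma 2.1. Both maps fix the arcs of $\alpha^\pm\setminus\gamma$.

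*Geometrically finite ends.* If $\nu^\pm$ is a metric, take $X^\pm=\nu^\pm$, and take $\alpha^\pm$ from Lemma 2.2. Then (3.1) holds with $Cn$ in place of $n$. Replacing $\alpha^\pm$ by $\beta^\pm$ makes only permitted changes.

*Degenerate ends.* If $\nu^\pm$ is a lamination, let $X_k^\pm$ converge in Thurston's compactification to a measured lamination supported on $\nu^\pm$. Keep any geometrically finite end fixed. By the theorems of Thurston and Ohshika [Oh], a subsequence of $Q(X_k^+,X_k^-)$ converges to a group with end invariants $\nu^\pm$. By the Ending Lamination Theorem [BCM], this group is $\rho$. No constants enter in this step.

Let $\alpha_k^\pm$ be a systole of $X_k^\pm$. These curves have bounded length, and their Hausdorff limits contain $\nu^\pm$. So $i(\alpha_k^\pm,\gamma)\to\infty$, and (3.1) holds for large $k$. Their projections to $\mathcal A_s$ and to the annulus of $\gamma$ are eventually within $O(1)$ of those of $\nu^\pm$. The claim follows.

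### 4.3 Conclusion

Put $E=nD+n^2$. By (a) and (b),
$$L^{-2}\ \ge\ \frac{D+n^2}{Cn^4(t^2+E^2)}\ \ge\ \frac1{Cn^6}\,\frac{D+n^2}{D^2+t^2+n^2}\ \ge\ \frac1{Cn^6}\,\frac D{D^2+t^2}.$$
With (c), this gives the lower bound in Theorem A.

Also $L^{-2}\le1/|\operatorname{Im}\omega|\le Cn^4/(D+n^2)$. This gives the last assertion of Theorem A.

For the upper bound, let $C_0\ge 1$ be the constant in (b).

- If $t\ge2C_0E$, then $|\omega|\ge t/2$ and $t\ge D$. So $L^{-2}\le CE/t^2\le Cn^2D/(D^2+t^2)$.
- If $t<2C_0E$, then $D^2+t^2\le Cn^2D(D+n^2)$. So $L^{-2}\le Cn^4/(D+n^2)\le Cn^6D/(D^2+t^2)$.

This proves Theorem A. ∎

## 5. Proof of Theorem B(1) and B(2)

A *witness* for $(F,p)$ is a connected essential subsurface of complexity at least $1$ that contains the end $p$. We allow $F$ itself.

The next lemma follows the hierarchy induction of [MM]. It uses the bounded geodesic image theorem with an absolute constant [We]: if every vertex of a geodesic in the curve graph cuts a proper subsurface $W$, then its projection to $W$ has diameter at most $C$.

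**Lemma 5.1.** Let $a,b\in\mathcal A(F,p)$, and suppose $d_W(a,b)\le K$ for all witnesses $W$. Then $d(a,b)\le\big(C(K+\xi(F))\big)^{\xi(F)}$.

*Proof.* If $\xi(F)=0$, the graph has diameter $1$. If $\xi(F)=1$, choose for each curve an arc in $\mathcal A(F,p)$ disjoint from it. Farey neighbours give arcs with bounded intersection number, so $d(a,b)\le C(K+1)$.

Let $\xi(F)\ge2$. Choose curves $v_0$ disjoint from $a$ and $v_m$ disjoint from $b$. Join them by a tight geodesic of multicurves $v_0,\dots,v_m$, so that $m\le C(K+1)$. By tightness, for each $W$ the indices $k$ for which $v_k$ does not cut $W$ form an interval [MM, §4]. Realize all curves and arcs geodesically.

Put $a_0=a$ and $a_{m+1}=b$. For $1\le k\le m$, follow $a$ from $p$ until it first meets $v_{k-1}\cup v_k$, and let $a_k$ be the lasso around the curve that it meets. If there is no intersection, let $a_k=a$. Then $a_k$ and $a_{k+1}$ both lie in the component $F_k$ of $F\setminus v_k$ containing $p$.

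Let $W$ be a witness for $(F_k,p)$, so that $v_k$ does not cut $W$. We claim $d_W(a_k,a)\le C$. This is clear for $k=0$. For $k\ge1$ there are two cases.

- Suppose $v_{k-1}$ does not cut $W$. Then $a_k\cap W$ contains an arc disjoint from, or equal to, the initial arc of $a$ in $W$.
- Suppose $v_{k-1}$ cuts $W$. Then all of $v_0,\dots,v_{k-1}$ cut $W$, so $d_W(v_0,v_{k-1})\le C$. Moreover $a$ misses $v_0$, and $a_k$ misses $v_{k-1}$.

The same argument, using $v_{k+1},\dots,v_m$, shows that the projection of $a_{k+1}$ to $W$ is within $C$ of that of $a$ or of $b$. Hence $d_W(a_k,a_{k+1})\le K+C$.

Taking lassos at the new ends gives a $C$-Lipschitz map $\mathcal A(F_k,p)\to\mathcal A(F,p)$ fixing $a_k$ and $a_{k+1}$. So the best bound $\Phi(j,K)$ in complexity at most $j$ satisfies
$$\Phi(j,K)\le C(K+1)\,\Phi(j-1,K+C).$$
The lemma follows by induction. ∎

*Proof of B(1).* Let $\gamma$ be simple and not externally short, so that $n\le C\xi$. By Lemma 2.2 and (2.1), every witness $W$ for $(Y_s,p_s)$ satisfies
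$$|d_W(\beta^+,\beta^-)-d_W(\nu^+,\nu^-)|\le C\log n.\tag{5.1}$$
Since $\xi(Y_s)\le\xi-1$, Lemma 5.1 gives $D\le C\big(C(K+\xi)\big)^{\xi-1}$. Also $t\le K$. By Theorem A,
$$\ell_\rho(\gamma)\ge\frac1{C\xi^6(D+t^2)}\ge\big(C(K+\xi)\big)^{-\kappa}.$$

A primitive non-simple curve has length at least $1/(C\chi^2)$, by Lemma 4.1 and the approximations of §4.2. ∎

*Proof of B(2).* For the annulus, Theorem A gives $\min\{1,\ell_\rho(\gamma)\}\le Cn^6/t$.

A non-annular $W$ is a witness for some $(Y_s,p_s)$. Every vertex of $\mathcal A_s$ cuts $W$, so projection to $W$ is coarsely Lipschitz. By (5.1), $d_W(\nu^+,\nu^-)\le CD+C\log n$. Now apply the last assertion of Theorem A. ∎

## 6. Optimality: proof of Theorem B(3)

In this section, implied constants may depend on $S$ and on fixed choices, but not on the large integer $k$. Fix a complete marking $\mu$, and a metric $X$ with no closed geodesic shorter than $\varepsilon_0$. The coefficients of $Q(X,gX)$ are $d_W(\mu,g\mu)+O(1)$.

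If $g$ is the $k$-th power of the Dehn twist about $\gamma$, then all coefficients are $O(k)$, while $D=O(1)$ and $t=k+O(1)$. Theorem A gives $\ell(\gamma)\lesssim k^{-2}$. This settles the case $\xi\le3$.

Let $\xi\ge4$. Choose $\gamma$ with $\xi(Y_1)=\xi-1$. Choose witnesses $W_1\subset\dots\subset W_{\xi-1}=Y_1$ with $\xi(W_j)=j$, such that $W_{j-1}$ is a component of the complement of one curve in $W_j$. We construct mapping classes $g_j$ supported in $W_j$ such that:

1. $d_Z(\mu,g_j\mu)\lesssim k$ for all subsurfaces $Z$;
2. $d_{W_j}(\mu,g_j\mu)\gtrsim k$;
3. there are $\gtrsim k^{j-1}$ witnesses $Z\subset W_j$ of complexity one with $d_Z(\mu,g_j\mu)\gtrsim k$.

The tool is Behrstock's inequality [Bh], used as in [CLM]. It says that if $\partial Y$ crosses $\partial Z$ and $y$ cuts both subsurfaces, then
$$\min\{d_Y(y,\partial Z),\,d_Z(y,\partial Y)\}=O(1).$$

Let $g_1$ be the $k$-th power of a fixed pseudo-Anosov map of $W_1$.

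For the inductive step, write $W=W_j$, $V=W_{j-1}$ and $g=g_{j-1}$. Let $c$ be the curve that cuts off $V$ in $W$. Fix $f$ supported in $W$ such that $c$ and $fc$ fill $W$. Put
$$h=gf,\qquad c_r=h^rc,\qquad V_r=h^rV.$$
Since $g$ fixes $c$, consecutive curves $c_r,c_{r+1}$ fill $W$. By property 2 for $g$,
$$d_{V_r}(c_{r-1},c_{r+1})=d_V(f^{-1}c,gfc)\gtrsim k.\tag{6.1}$$

**Claim.** Let $y$ be a non-peripheral curve of $W$ disjoint from $c_q$. For $r>q$, the curve $y$ crosses $c_r$, and $d_{V_r}(y,c_{r-1})=O(1)$. For $r<q$, the same holds with $c_{r+1}$ in place of $c_{r-1}$.

This is clear for $r=q+1$. Suppose it holds for some $r>q$. Then $d_{V_r}(y,c_{r+1})$ is large, by (6.1). So $y$ crosses $c_{r+1}$, and Behrstock's inequality gives the statement for $r+1$ with the same constant. The case $r<q$ is symmetric. In particular, any two distinct $c_r$ fill $W$.

We now check the three properties for $h^k$.

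*Property 2.* For $0<r<k$, the distance $d_{V_r}(c_0,c_k)$ is large, by the Claim and (6.1). By the bounded geodesic image theorem, a geodesic from $c_0$ to $c_k$ in the curve graph of $W$ has a vertex disjoint from $c_r$. These vertices are distinct for distinct $r$. Hence $d_W(\mu,h^k\mu)\gtrsim k$.

*Property 3.* Let $Z\subset V$ be one of the witnesses for $g$. Put $Z_r=h^rZ$ for $2\le r\le k-2$. Then
$$d_{Z_r}(c_{r-1},c_{r+1})=d_Z(\mu,g\mu)+O(1)\gtrsim k .$$
By the Claim and (6.1), $d_{V_{r-1}}(c_0,\partial Z_r)$ is large. Behrstock's inequality gives $d_{Z_r}(c_0,c_{r-1})=O(1)$. Likewise $d_{Z_r}(c_{r+1},c_k)=O(1)$. Thus $d_{Z_r}(\mu,h^k\mu)\gtrsim k$. Different values of $r$ give different subsurfaces, because distinct $c_r$ fill $W$.

*Property 1.* By the triangle inequality,
$$d_Z(\mu,h^k\mu)\le\sum_{r=0}^{k-1}\big(d_{h^{-r}Z}(\mu,g\mu)+O(1)\big).$$
Take a fixed finite set of curves consisting of $\partial V$ and curves filling its complement. Each is fixed by $g$, and every subsurface not isotopic into $V$ is cut by one of them. So the $r$-th term is $O(1)$ unless $Z\subset V_r$, and in that case it is $O(k)$.

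Unless $Z$ is an annulus about a component of $\partial W$, the inclusion $Z\subset V_r$ holds for at most one $r$. The sum is then $O(k)$.

Finally, let $g_j$ be $h^k$ composed with a multitwist about $\partial W$ that makes the remaining annular coefficients $O(1)$. This changes every other coefficient by $O(1)$, and completes the induction.

Now consider $Q(X,g_{\xi-1}X)$. All its coefficients are $O(k)$. The Masur–Schleimer distance estimate [MS] says that distance in the arc graph is comparable, up to additive error, to the sum of the sufficiently large projections to witnesses. By property 3, $D\gtrsim k^{\xi-1}$. Theorem A gives $\ell(\gamma)\lesssim k^{-(\xi-1)}$. Taking $k$ to be a small fixed multiple of $K$ proves B(3). ∎
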